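\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[teor]{Assumption}
\newtheorem{osse}[teor]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\io}{\int_\Omega}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Tr}{\operatorname{Tr}_+}
\newcommand{\dimf}{\dim_{\mathrm f}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}~~}
\numberwithin{equation}{section}

\begin{document}

\title{Finite-dimensional attractors for\\ evolution variational inequalities}
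\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study dissipative equations containing a monotone,
multivalued term, such as the Cahn--Hilliard equation with double
obstacle potential and the equations of a Bingham fluid. Global
attractors for these problems have long been known to exist. The usual
bounds on their dimension, however, need either a differentiable
semigroup or a Lipschitz estimate for the time derivative of the
difference of two solutions, and neither is available. We prove that the
trace bound for the fractal dimension follows from a one-sided inequality
for the distance between solutions alone. We deduce that the
Cahn--Hilliard attractor is finite-dimensional for every convex
constraint, in every space dimension and for any number of components,
with a bound of optimal order. Planar Bingham flows obey the same bound as
the Navier--Stokes equations, whatever the yield stress. We also treat
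reaction-diffusion systems with a general maximal monotone graph and
three-dimensional Ladyzhenskaya fluids with a yield stress, and we construct
exponential attractors for the Cahn--Hilliard and fluid models.
\end{abstract}

\vspace{2mm}
\noindent{\bf AMS (MOS) subject classification:}~~35B41, 35K86, 37L30,
47J20, 76A05.


\section{Introduction}
\label{sec:intro}

A constraint or a threshold in a dissipative model usually gives rise to
a term which is monotone but multivalued. A standard example is the
Cahn--Hilliard equation
\begin{equation}\label{CH}
  u_t=\Delta\mu,\qquad \mu\in-\Delta u+\partial\Phi(u)-\lambda u,
\end{equation}
in a bounded domain $\Omega\subset\RR^d$, with homogeneous Neumann
conditions for the order parameter $u$ and the chemical potential $\mu$.
Here $\lambda>0$ and $\Phi$ is convex. At temperature $\vartheta>0$ one
takes the mixing entropy
\begin{equation}\label{logpot}
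  \Phi(s)=\vartheta\big((1+s)\log(1+s)+(1-s)\log(1-s)\big).
\end{equation}
As $\vartheta\searrow0$ this becomes the indicator function of $[-1,1]$,
and \eqref{CH} becomes the {\sl double obstacle}\/ problem of Blowey and
Elliott \cite{BE} (see also \cite{KNP}). A second example is the
visco-plastic flow
\begin{equation}\label{fluid}
  u_t+(u\cdot\nabla)u-\nu\Delta u-\dive\tau+\nabla\pi=f,\qquad \dive u=0,
\end{equation}
where $\tau\in g\,\partial|\cdot|(Du)+\nu_1|Du|^{p-2}Du$, $Du$ is the
symmetric gradient and $g\ge0$ is the yield stress. The choice $\nu_1=0$
gives the {\sl Bingham fluid}\/ \cite{DL}.

The question we address is whether the global attractors of such problems
have finite fractal dimension. There are two general ways to prove this.
The volume contraction method \cite{CF,Te,CI} gives explicit bounds in
terms of traces, but it requires the semigroup to be differentiable.
The methods based on squeezing, smoothing or short trajectories
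\cite{EMZ,MP,CL} work with differences of solutions. They need some
compactness in time for such a difference, with a bound proportional to its
size. For a variational inequality this amounts to a Lipschitz
estimate for the Lagrange multiplier, which monotonicity does not provide.
We refer to \cite{Ze} for a survey.

The available results therefore depend on special structure. For
\eqref{CH} with \eqref{logpot}, finite dimensionality was obtained in
\cite{DD} under a smallness condition and in \cite{MZ1} when solutions are
separated from $\pm1$. The three-dimensional case, where the regularity
needed for separation is still unknown (cf.~\cite[Rem.~4.1]{LRS}), was
reached in \cite{MZ2} by using the blow-up of $\Phi''$ at $\pm1$. These
arguments do not apply to the obstacle. The closest result with an obstacle
is due to Segatti and Zelik \cite{SZ}. It concerns second order systems
constrained to a smooth convex body or to a simplex, and it rests on an
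$L^1$-estimate for the multipliers that is tied to the second order
structure. Single-valued monotone reaction terms of fast growth are treated
in \cite{KSZ} under additional structural conditions. For planar Bingham
flows the attractor was constructed in \cite{LS,BL}. For
\eqref{fluid} in three dimensions with $g=0$, finite dimensionality is
known through the method of trajectories \cite{MP,BEKP}. We know of no
finite-dimensionality result for the double obstacle Cahn--Hilliard
equation, or for \eqref{fluid} with $g>0$.

Our starting point is the argument of Grasselli and Schimperna
\cite[Sec.~5]{GS}, which follows \cite{G}, for a nonlocal phase-field
system without smoothing. They discard the singular monotone term by its
sign and reduce the destabilizing nonlocal term to a finite-rank
projector $\Pi$. Apart from a compact term in the temperature, the
difference $w$ of two solutions then satisfies an inequality of the form
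\begin{equation}\label{proj}
  \frac12\ddt\|w\|_H^2+\kappa\|w\|_H^2\le\Lambda\|\Pi w\|_H^2 .
\end{equation}
Their proof also uses the separation property, which makes the
nonlinearity Lipschitz on an absorbing set. We show that \eqref{proj} is
enough by itself, and that it gives the bound
$\Lambda\operatorname{rank}\Pi/\kappa$ for the dimension. More generally,
the trace bound of the volume contraction method holds without any
linearization. Since inequalities like \eqref{proj} are insensitive to
monotone terms, this answers the question for all the models above.

The proof follows finitely many solutions $u_1,\dots,u_M$ at once, through
the sum
\[
  \sum_{i,j}\exp\Big(-\frac{\|u_i(t)-u_j(t)\|_H^2}{2\epsi(t)^2}\Big).
\]
Such sums are familiar from the numerical estimation of the correlation
dimension \cite{GP,Di}, and related sums characterize the box dimension
\cite{Me}. Their use here was suggested by the theorem of Csik\'os
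\cite{Cs} that a continuous contraction does not increase the volume of a
union of balls, and by its Gaussian analogues \cite{AALMZ}. The additional
ingredient is Lemma~\ref{lem:gauss}: the classical positive definiteness of
the Gaussian yields an operator between $0$ and the identity, which can
replace the projector onto a tangent space in the trace formula.

Section~\ref{sec:main} contains the assumptions and the results on global
attractors. The abstract theorem is proved in Section~\ref{sec:abs}.
Phase-field and reaction-diffusion systems are treated in
Section~\ref{sec:pf}, and fluids in Section~\ref{sec:fluid}. Exponential
attractors are constructed in Section~\ref{sec:exp}.


\section{Assumptions and dimension estimates}
\label{sec:main}

Let $H$ be a real Hilbert space. If $Y\subset H$ is compact and $n(Y,r)$
is the least number of closed balls of radius $r$ covering $Y$, the
{\sl fractal dimension}\/ of $Y$ is
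\[
  \dimf Y:=\limsup_{r\searrow0}\frac{\log n(Y,r)}{\log(1/r)} .
\]
For a quadratic form $\ell$ on a linear subspace $V\subset H$ we set
\[
  \Tr\ell:=\sup\sum_{k}\ell(e_k)\in[0,+\infty],
\]
where the supremum runs over all finite, possibly empty, $H$-orthonormal
families in $V$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to
$L^2(\Omega)$, and $\|\cdot\|_p$ to $L^p(\Omega)$.

\begin{assu}\label{ass:sg}
The set $X\subset H$ is nonempty and compact, $S(t):X\to X$, $t\ge0$, is a
semigroup, and $(t,u_0)\mapsto S(t)u_0$ is continuous.
\end{assu}

\noindent
The global attractor is then $\calA=\bigcap_{t\ge0}S(t)X$. The next
condition is a version of \eqref{proj} in which the right hand side may
depend on a reference solution.

\begin{assu}\label{ass:tr}
There are a subspace $V\subset H$, numbers $\kappa>0$, $h\ge0$ and, for
each $T>0$, a function $\omega_T$ with $\lim_{r\searrow0}\omega_T(r)=0$,
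with the following property. To every $u_0\in X$ there correspond
quadratic forms $\ell_t$ on $V$, $t>0$, and a function
$\eta\in L^1_{\rm loc}([0,\infty))$ such that:

\smallskip\noindent
(i)~$\Tr\ell_t\le\eta(t)$ for a.e.~$t$, and
$h_T:=\sup_{u_0\in X}\int_0^T\eta$ satisfies
$\limsup_{T\to\infty}h_T/T\le h$;

\smallskip\noindent
(ii)~if $v_1,v_2\in X$ lie within distance $r$ of $u_0$, then
$w(t):=S(t)v_1-S(t)v_2$ belongs to $V$ for a.e.~$t$, the function
$\ell_t(w(t))$ is integrable on $(0,T)$, and
\begin{equation}\label{oneside}
  \frac12\ddt\|w\|_H^2+\kappa\|w\|_H^2\le\ell_t(w)+\rho
  \quad\text{in }\mathcal D'(0,T)
\end{equation}
for some $\rho\ge0$, depending on $v_1,v_2$, with
$\int_0^T\rho\le r^2\omega_T(r)$.
\end{assu}

\begin{teor}\label{teo:abs}
Under Assumptions~\ref{ass:sg} and~\ref{ass:tr} we have
$\dimf\calA\le h/\kappa$.
\end{teor}

\noindent
The choice $\ell_t(w)=\Lambda\|\Pi w\|_H^2$, $\rho=0$ gives the following
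special case.

\begin{coro}\label{cor:proj}
Let Assumption~\ref{ass:sg} hold. Suppose that all differences of
trajectories satisfy \eqref{proj} in the sense of distributions, with
$\kappa,\Lambda>0$ and an orthogonal projector $\Pi$ of rank $N$. Then
$\dimf\calA\le N\Lambda/\kappa$.
\end{coro}

We apply Theorem~\ref{teo:abs} first to \eqref{CH}, where $u$ takes values
in $\RR^n$.

\begin{assu}\label{ass:CH}
The domain $\Omega\subset\RR^d$, $d\ge1$, is bounded and Lipschitz, and
$\lambda>0$. The function $\Phi:\RR^n\to[0,+\infty]$ is convex and lower
semicontinuous, the closure $K$ of $\{\Phi<+\infty\}$ is bounded, and $m$
is an interior point of $K$.
\end{assu}

\noindent
Let $V$ be the space of functions in $H^1(\Omega;\RR^n)$ with zero mean,
normed by $\|\nabla\cdot\|$, and let $H:=V'$. The phase space is
\[
  \calX:=\Big\{u\in L^2(\Omega;\RR^n):\ u\in K\text{ a.e.},\
  \io u=|\Omega|\,m\Big\},
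\]
with the distance of $H$. A {\sl solution}\/ of \eqref{CH} is a function
$u\in C([0,\infty);\calX)$ with $u_t\in L^2_{\rm loc}((0,\infty);H)$ such
that, for a.e.~$t$, $u(t)\in m+V$ and
\begin{equation}\label{CHvi}
  (u_t,z)_H+(\nabla u,\nabla z)-\lambda(u,z)+\io\Phi(u+z)\ge\io\Phi(u)
  \quad\forall\,z\in V.
\end{equation}
We denote by $0<\mu_1\le\mu_2\le\dots$ the nonzero eigenvalues of the
scalar Neumann Laplacian, and we set $N(s):=\#\{k:\mu_k<s\}$.

\begin{teor}\label{teo:CH}
Under Assumption~\ref{ass:CH}, problem \eqref{CHvi} generates a semigroup
on $\calX$ whose global attractor satisfies
\begin{equation}\label{CHup}
  \dimf\calA\le\inf_{\kappa>0}\frac n\kappa\sum_{k\ge1}
  \big(\kappa+\lambda\mu_k-\mu_k^2\big)^+\le\frac98\,n\,N(2\lambda).
\end{equation}
If $\Phi$ is the indicator function of $K$, then also
$\dimf\calA\ge nN(\lambda)$.
\end{teor}

\begin{osse}
By Weyl's law, the dimension in the obstacle case is of exact order
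$n|\Omega|\lambda^{d/2}$ as $\lambda\to\infty$. The upper bound does not
involve $\Phi$. In particular it holds for \eqref{logpot} in three
dimensions, uniformly in $\vartheta$. We shall see that $\calA$ is bounded
in $H^1$. Since $\|w\|^2\le\|w\|_H\|\nabla w\|$, its dimension in $L^2$
is at most twice the one in $H$.
\end{osse}

Next we consider the system
\begin{equation}\label{RD}
  u_t-a\Delta u+\beta(u)\ni\lambda u+f\ \text{ in }\Omega,\qquad
  u=0\ \text{ on }\partial\Omega,
\end{equation}
in $H:=L^2(\Omega;\RR^n)$. Let $N_D(s)$ be the number of Dirichlet
eigenvalues of the scalar Laplacian below $s$.

\begin{teor}\label{teo:RD}
Let $\Omega\subset\RR^d$ be open and bounded, $f\in H$ and $\lambda>0$.
Let $a$ be a constant matrix with $as\cdot s\ge\alpha|s|^2$, $\alpha>0$.
Let $\beta$ be a maximal monotone graph in $\RR^n\times\RR^n$ with
$0\in\beta(0)$ and
\begin{equation}\label{dissRD}
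  \xi\cdot s\ge\lambda|s|^2-c_\beta\quad\text{whenever }\xi\in\beta(s).
\end{equation}
Then \eqref{RD} generates a semigroup on the closure of the domain of
$-a\Delta+\beta$, and this semigroup has a global attractor with
$\dimf\calA\le2nN_D(2\lambda/\alpha)$.
\end{teor}

\noindent
Condition \eqref{dissRD} is automatic when $\beta$ has bounded domain. A
reaction term $R(u)$ with Lipschitz constant $\lambda$ is included by adding
$\lambda s-R(s)+R(0)$ to $\beta(s)$. Thus the theorem covers every compact
convex obstacle containing $0$, with a diffusion matrix that need not be
scalar.

Finally, we turn to \eqref{fluid} with no-slip boundary conditions.

\begin{assu}\label{ass:fl}
The domain $\Omega\subset\RR^d$ is bounded and smooth,
$f\in L^2(\Omega;\RR^d)$, $\nu>0$ and $g\ge0$. Moreover, either
\[
  \text{(a)}\ \ d=2,\ \nu_1=0,\ p=2,\qquad\text{or}\qquad
  \text{(b)}\ \ d=3,\ \nu_1>0,\ p\ge5/2 .
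\]
\end{assu}

\noindent
Now $H$ and $V_p$ are the closures of the solenoidal test fields in $L^2$
and $W^{1,p}$, and $b(u,v,z):=\io(u\cdot\nabla)v\cdot z$. A solution
satisfies $u\in L^p(0,T;V_p)$ and $u_t\in L^{p'}(0,T;V_p')$ for every $T$,
and, for a.e.~$t$ and all $z\in V_p$,
\begin{multline}\label{flvi}
  \langle u_t,z\rangle+\nu(\nabla u,\nabla z)
  +\nu_1\io|Du|^{p-2}Du:Dz+b(u,u,z)\\
  +g\io\big(|Du+Dz|-|Du|\big)\ge(f,z).
\end{multline}
We put $q:=1+d/2$, so that $q\le p$. For a bounded set $Y\subset H$ we
define the mean strain rate $\sigma(Y)$ by
\[
  \sigma(Y)^q:=\limsup_{T\to\infty}\,\sup_{u(0)\in Y}\,
  \frac1{T|\Omega|}\int_0^T\|Du\|_q^q .
\]

\begin{teor}\label{teo:fl}
Under Assumption~\ref{ass:fl}, problem \eqref{flvi} generates a semigroup
on $H$ with a global attractor $\calA$. We have $\sigma(\calA)<\infty$ and
\begin{equation}\label{kolm}
  \dimf\calA\le c_*|\Omega|\,\big(\sigma(\calA)/\nu\big)^{d/2},
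\end{equation}
where $c_*$ is an absolute constant. In case\/ {\rm(a)}, with another
absolute constant,
\begin{equation}\label{grashof}
  \dimf\calA\le c_*\frac{|\Omega|\,\|f\|}{\nu^2}
  \quad\text{for every }g\ge0 .
\end{equation}
\end{teor}

\begin{osse}
Estimate \eqref{grashof} is linear in the Grashof number, like the
classical bound for the planar Navier--Stokes equations with no-slip
conditions \cite{Te,CI}. Estimate \eqref{kolm} counts the cells of size
$(\nu/\sigma)^{1/2}$ in $\Omega$, as the conventional theory of turbulence
predicts. Case (b) contains the Smagorinsky model $p=3$.
\end{osse}


\section{Proof of Theorem~\ref{teo:abs}}
\label{sec:abs}

We begin with an inequality for a finite set of points.

\begin{lemm}\label{lem:gauss}
Let $x_1,\dots,x_M\in H$ and $\epsi>0$. Set $w_{ij}:=x_i-x_j$ and
$g_{ij}:=\exp(-\|w_{ij}\|_H^2/(2\epsi^2))$. If $\ell$ is a quadratic form on
a subspace containing all the $w_{ij}$, then
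\begin{equation}\label{gauss}
  \sum_{i,j}g_{ij}\,\ell(w_{ij})\le\epsi^2\,(\Tr\ell)\sum_{i,j}g_{ij}.
\end{equation}
\end{lemm}

\begin{proof}
By scaling and translation we may assume $\epsi=1$ and $x_1=0$. Then all
the points lie in the finite-dimensional space $F$ spanned by the
$w_{ij}$. Let $Z$ be a standard Gaussian vector in $F$, so that
$\EE\,e^{\mathrm i(Z,w)_H}=e^{-\|w\|_H^2/2}$ for $w\in F$. Differentiating
twice in the direction of a unit vector $e\in F$ gives
\[
  \EE\big[(Z,e)_H^2\,e^{\mathrm i(Z,w)_H}\big]
  =\big(1-(w,e)_H^2\big)e^{-\|w\|_H^2/2}.
\]
We take $w=w_{ij}$ and sum over $i,j$. This yields
\begin{equation}\label{posdef}
  \sum_{i,j}g_{ij}\big(1-(w_{ij},e)_H^2\big)
  =\EE\Big[(Z,e)_H^2\,\Big|\sum_je^{\mathrm i(Z,x_j)_H}\Big|^2\Big]\ge0 .
\end{equation}
Choose an orthonormal basis $\{e_k\}$ of $F$ which diagonalizes the
restriction of $\ell$. By \eqref{posdef},
\[
  \sum_{i,j}g_{ij}\,\ell(w_{ij})
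  =\sum_k\ell(e_k)\sum_{i,j}g_{ij}(w_{ij},e_k)_H^2
  \le\sum_k\ell(e_k)^+\sum_{i,j}g_{ij},
\]
and $\sum_k\ell(e_k)^+\le\Tr\ell$.
\end{proof}

\step{Covering the image of a small ball.}
Since $\eta\ge0$, the quantity $h_T$ is nondecreasing in $T$, and so it is
finite for every $T$. We set
\begin{equation}\label{Ktheta}
  K_T:=5e^{h_T},\qquad\theta_T:=2\sqrt{2h_T+4}\;e^{-\kappa T}.
\end{equation}

\begin{lemm}\label{lem:cover}
For every $T>0$ there is $r_T>0$ with the following property. Let
$r\le r_T$, and let $Y\subset X$ lie within distance $r$ of a point
$u_0\in X$. Then $S(T)Y$ is covered by at most $K_T$ closed balls of radius
$\theta_Tr$ with centers in $S(T)Y$.
\end{lemm}

\begin{proof}
Let $M:=\lfloor K_T\rfloor+1$, and choose $r_T$ so that
$M^2e^{2\kappa T}\omega_T(r)\le2$ for $r\le r_T$. We claim that $S(T)Y$
does not contain $M$ points whose mutual distances exceed $\theta_Tr$. A
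maximal family of such points then provides the centers.

Suppose that $S(T)v_1,\dots,S(T)v_M$, with $v_i\in Y$, are such points. Put
$\epsi(t):=2re^{-\kappa t}$ and
\[
  w_{ij}(t):=S(t)v_i-S(t)v_j,\qquad
  \varphi_{ij}:=\frac{\|w_{ij}\|_H^2}{2\epsi^2},\qquad
  E:=\sum_{i,j}e^{-\varphi_{ij}}.
\]
Let $\ell_t$ and $\eta$ be associated with $u_0$, and let $\rho_{ij}$ be
the remainder in \eqref{oneside} for the pair $v_i,v_j$. Since
$\epsi'=-\kappa\epsi$, that inequality reads
\[
  \varphi_{ij}'\le\epsi^{-2}\big(\ell_t(w_{ij})+\rho_{ij}\big).
\]
The right hand side is integrable. Hence $\varphi_{ij}$ is a continuous
function of bounded variation on $[0,T]$, and the chain rule applies to it.
Using Lemma~\ref{lem:gauss} at a.e.~time, together with
$e^{-\varphi_{ij}}\le E$, we obtain, in the sense of measures,
\[
  E'\ge-\epsi^{-2}\sum_{i,j}e^{-\varphi_{ij}}
  \big(\ell_t(w_{ij})+\rho_{ij}\big)
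  \ge-\Big(\eta+\epsi^{-2}\sum_{i,j}\rho_{ij}\Big)E .
\]
By the choice of $r_T$,
\[
  \int_0^T\epsi^{-2}\sum_{i,j}\rho_{ij}
  \le\frac14M^2e^{2\kappa T}\omega_T(r)\le\frac12 .
\]
Moreover $\|w_{ij}(0)\|_H\le2r=\epsi(0)$, so that $E(0)\ge M^2e^{-1/2}$.
Integrating the inequality for $\log E$, we arrive at
\begin{equation}\label{Elow}
  E(T)\ge M^2e^{-h_T-1}.
\end{equation}
On the other hand, for $i\ne j$ we have
$\varphi_{ij}(T)\ge(\theta_Tr)^2/(2\epsi(T)^2)=h_T+2$. Therefore
\begin{equation}\label{Eup}
  E(T)\le M+M^2e^{-h_T-2}.
\end{equation}
From \eqref{Elow} and \eqref{Eup} we get
$M\le e^{h_T}/(e^{-1}-e^{-2})<K_T$, a contradiction.
\end{proof}

\step{Iteration.}
By Assumption~\ref{ass:tr}(i), $\theta_T<1$ for large $T$, and
\begin{equation}\label{ratio}
  d_T:=\frac{\log K_T}{\log(1/\theta_T)}
  \quad\text{satisfies}\quad\limsup_{T\to\infty}d_T\le\frac h\kappa .
\end{equation}
Fix such a $T$ and cover $X$ by $n_0$ balls of radius $r_T$ centered in
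$X$. We apply Lemma~\ref{lem:cover} inductively to the intersections of
$S(kT)X$ with the balls of the $k$-th covering. This produces sets
$E_k\subset S(kT)X$ such that
\begin{equation}\label{nets}
  \#E_k\le n_0K_T^k,\qquad
  \dist(v,E_k)\le\theta_T^kr_T\quad\forall\,v\in S(kT)X .
\end{equation}
Since $\calA\subset S(kT)X$ for every $k$, we conclude that
$\dimf\calA\le d_T$. Letting $T\to\infty$ proves Theorem~\ref{teo:abs}.


\section{Proofs of Theorems~\ref{teo:CH} and~\ref{teo:RD}}
\label{sec:pf}

From now on $c$ denotes a positive constant which may change from line to
line. It may depend on the data of the problem, but not on the particular
solution.

\subsection{The Cahn--Hilliard equation}

\step{Well-posedness.}
Let $\{\phi_k\}$ be $L^2$-orthonormal Neumann eigenfunctions associated
with $\{\mu_k\}$. If $w=\sum w_k\phi_k$ with $w_k\in\RR^n$, then
$\|w\|_H^2=\sum|w_k|^2/\mu_k$. We identify $\calX$ with its translate
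$\calX-m\subset H$. This set is weakly compact in $L^2$, hence compact in
$H$. Consider the energy
\[
  \calE(u):=\io\Big(\frac12|\nabla u|^2+\Phi(u)-\frac\lambda2|u|^2\Big)
  \quad\text{for }u\in m+V,
\]
extended by $+\infty$. It is bounded from below, and its sublevels are
bounded in $H^1$, so it is lower semicontinuous for the distance of $H$.
The functional $\calE(u)+\frac{\lambda^2}8\|u-m\|_H^2$ is convex, because
$\mu-\lambda+\lambda^2/(4\mu)\ge0$ for $\mu>0$. Its domain is dense in
$\calX$. Indeed, if $u\in\calX$, the function
$m+(1-\delta)e^{\delta\Delta}(u-m)$, built with the Neumann heat semigroup,
takes values in a compact subset of the interior of $K$ and tends to $u$.

Thus \eqref{CHvi} is a Lipschitz perturbation of a subdifferential flow in
$H$. By \cite[Ch.~III]{Br}, it has a unique solution for every
$u(0)\in\calX$, and
\begin{equation}\label{enid}
  \calE(u(t))+\int_s^t\|u_t\|_H^2=\calE(u(s))\quad\text{for }0<s\le t .
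\end{equation}
The choice $z=m-u$ in \eqref{CHvi} gives
$\frac12\ddt\|u-m\|_H^2+\calE(u)\le c$, as $K$ is bounded. Hence
$\int_0^1\calE(u)\le c$, and \eqref{enid} implies
\begin{equation}\label{CHreg}
  \sup_{t\ge1}\|\nabla u(t)\|^2+\int_1^\infty\|u_t\|_H^2\le c .
\end{equation}

\step{Upper bound.}
Let $w$ be the difference of two solutions. We test their inequalities
\eqref{CHvi} by $-w$ and $w$, respectively, and add. The terms with $\Phi$
cancel, and we are left with
\begin{equation}\label{CHdiff}
  \frac12\ddt\|w\|_H^2+\|\nabla w\|^2\le\lambda\|w\|^2 .
\end{equation}
Since $2\lambda\|w\|^2\le\|\nabla w\|^2+\lambda^2\|w\|_H^2$, it follows that
$w\in L^2(0,T;V)$ and
\begin{equation}\label{CHlip}
  \|w(t)\|_H\le e^{\lambda^2t/2}\|w(0)\|_H .
\end{equation}
So Assumption~\ref{ass:sg} holds with $X=\calX$. For any $\kappa>0$,
\eqref{CHdiff} is \eqref{oneside} with $\rho=0$ and
\[
  \ell(w):=\kappa\|w\|_H^2+\lambda\|w\|^2-\|\nabla w\|^2
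  =\sum_k\big(\kappa+\lambda\mu_k-\mu_k^2\big)\frac{|w_k|^2}{\mu_k}.
\]
By Bessel's inequality,
$\Tr\ell\le n\sum_k(\kappa+\lambda\mu_k-\mu_k^2)^+$. Theorem~\ref{teo:abs}
now gives the first inequality in \eqref{CHup}. For the second one we take
$\kappa=2\lambda^2$. Then
$\kappa+\lambda\mu-\mu^2=(2\lambda-\mu)(\lambda+\mu)$ is at most
$9\lambda^2/4$, and it is positive only for $\mu<2\lambda$.

\step{Lower bound.}
Let $\Phi$ be the indicator function of $K$. The $\phi_k$ are bounded,
because $\Omega$ is Lipschitz. If the vectors $c_k\in\RR^n$ are small, the
function
\[
  u(t)=m+\sum_{\mu_k<\lambda}c_k\,e^{\mu_k(\lambda-\mu_k)t}\phi_k,
  \qquad t\le0,
\]
therefore takes values in $K$. It solves \eqref{CHvi}, since the first
three terms there add up to zero and $\Phi(u)=0$. Hence
$u(0)\in S(t)\calX$ for all $t\ge0$. So $\calA$ contains a ball of
dimension $nN(\lambda)$, and Theorem~\ref{teo:CH} is proved.

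\subsection{Reaction-diffusion systems}
\label{subsec:RD}

\step{Well-posedness.}
We check that $\calB:=-a\Delta+\beta$ is maximal monotone in $H$. Let
$\beta_\delta$ be the Yosida approximation of $\beta$. Given $F\in H$, let
$u_\delta$ solve
\[
  u_\delta-a\Delta u_\delta+\beta_\delta(u_\delta)=F,\qquad
  u_\delta\in H^1_0(\Omega;\RR^n).
\]
The map $\beta_\delta$ is Lipschitz, monotone and vanishes at $0$, so that
$(\beta_\delta(u_\delta),-\Delta u_\delta)\ge0$. Testing by $u_\delta$ and
by $-\Delta u_\delta$ gives $\|u_\delta\|\le\|F\|$ and
$\alpha\|\Delta u_\delta\|\le\|F\|$. Thus $\beta_\delta(u_\delta)$ is
bounded in $H$, which implies maximality by \cite[Thm.~2.4]{Br}.

By \cite[Ch.~III]{Br}, problem \eqref{RD} then defines a jointly
continuous semigroup on $\calX:=\overline{D(\calB)}$, whose trajectories
are locally uniform limits of strong solutions. For a strong solution $u$
and a difference $w$ of two of them, \eqref{dissRD}, Poincar\'e's
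inequality and monotonicity give
\begin{gather}\label{RDen}
  \ddt\|u\|^2+\alpha\|\nabla u\|^2\le c,\\
  \label{RDdiff}
  \frac12\ddt\|w\|^2+\alpha\|\nabla w\|^2\le\lambda\|w\|^2 .
\end{gather}
By \eqref{RDdiff}, the approximating strong solutions also converge in
$L^2(0,T;H^1_0)$. Hence both inequalities hold for all trajectories, in the
sense of distributions.

\step{A compact absorbing set.}
By \eqref{RDen}, the intersection $B$ of $\calX$ with a large closed ball
is absorbing and positively invariant. Moreover, every trajectory starting
in $B$ meets, at some time in $[0,1]$, a fixed set $C\subset\calX$ which
is closed and bounded in $H^1_0$, hence compact in $H$. Thus $S(1)B$ is
contained in the compact set $\bigcup_{s\in[0,1]}S(s)C$. It follows that
$X:=\overline{S(1)B}$ is absorbing and satisfies Assumption~\ref{ass:sg}.
Its attractor is the global attractor in $\calX$.

\step{Dimension estimate.}
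Inequality \eqref{RDdiff} is \eqref{oneside} with $\kappa=\lambda$,
$\rho=0$ and $\ell(w)=2\lambda\|w\|^2-\alpha\|\nabla w\|^2$ on
$V=H^1_0(\Omega;\RR^n)$. Expanding in Dirichlet eigenfunctions, we find
$\Tr\ell\le2\lambda nN_D(2\lambda/\alpha)$. Theorem~\ref{teo:RD} follows
from Theorem~\ref{teo:abs}.


\section{Proof of Theorem~\ref{teo:fl}}
\label{sec:fluid}

\subsection{A priori estimates and well-posedness}

The conjugate exponent of $q$ is $q'=1+2/d$. The Gagliardo--Nirenberg
inequality reads $\|w\|_{2q'}^2\le c\|w\|^{2/q}\|\nabla w\|^{2/q'}$, and so
\begin{equation}\label{tri}
  |b(w,v,w)|\le c\,\|\nabla v\|_q\,\|w\|^{2/q}\,\|\nabla w\|^{2/q'}.
\end{equation}
Below, $c_T$ also depends on $T$ and on a bound for the initial data in
$H$.

\step{Energy estimate.}
The choice $z=-u$ in \eqref{flvi} gives
\begin{equation}\label{flen}
  \ddt\|u\|^2+\nu\|\nabla u\|^2+2\nu_1\|Du\|_p^p\le\nu^{-1}\|f\|_{V_2'}^2 .
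\end{equation}
By Korn's inequality, $\int_0^T\|\nabla u\|_p^p\le c_T$ in both cases (a)
and (b). Since $q\le p$, \eqref{flen} also shows that $\sigma(Y)<\infty$
for every bounded $Y$. Next we test by $\pm z$ and use
\[
  |b(u,u,z)|\le c\|u\|_{2q'}^2\|\nabla z\|_p,\qquad
  \big||Du\pm Dz|-|Du|\big|\le|Dz| .
\]
As $\|u\|_{2q'}^2$ is bounded in $L^{q'}(0,T)\subset L^{p'}(0,T)$, we
obtain
\begin{equation}\label{flut}
  \|u\|_{L^p(0,T;V_p)}+\|u_t\|_{L^{p'}(0,T;V_p')}\le c_T .
\end{equation}

\step{Continuous dependence.}
Let $v_1,v_2$ be two solutions and $w:=v_1-v_2$. We test their
inequalities by $-w$ and $w$ and add. The terms with $g$ cancel, and the
strong monotonicity of $D\mapsto|D|^{p-2}D$ gives, for some $c_p>0$,
\begin{equation}\label{fldiff}
  \frac12\ddt\|w\|^2+\nu\|\nabla w\|^2+c_p\nu_1\|Dw\|_p^p\le-b(w,v_1,w).
\end{equation}
By \eqref{tri}, the right hand side is at most
$\frac\nu2\|\nabla w\|^2+c\|\nabla v_1\|_q^q\|w\|^2$. Gronwall's lemma
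yields
\begin{equation}\label{fllip}
  \sup_{[0,T]}\|w\|^2+\int_0^T\big(\|\nabla w\|^2+\|\nabla w\|_p^p\big)
  \le c_T\|w(0)\|^2 .
\end{equation}

\step{Existence.}
In case (a), existence for all data in $H$ is proved in
\cite[Ch.~VI, Thm.~3.1]{DL}. In case (b), replace $|D|$ by
$(|D|^2+\delta^2)^{1/2}$ in the term with $g$. The problem becomes an
equation with a continuous monotone stress of $p$-growth. Since
$p\ge11/5$, it is solvable by the Galerkin and monotonicity argument of
\cite[Ch.~2, Sec.~5]{Li}. The bound \eqref{flut} is uniform in $\delta$.
For two solutions with parameters $\delta,\delta'$, inequality
\eqref{fldiff} holds with the additional term $g|\Omega|(\delta+\delta')$
on the right. So the approximate solutions converge strongly in
$C([0,T];H)\cap L^p(0,T;V_p)$, and the limit solves \eqref{flvi}.

We thus have a jointly continuous semigroup on $H$. Starting from
\eqref{flen}, the argument of Subsection~\ref{subsec:RD} provides a
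positively invariant absorbing ball $B$, the compact absorbing set
$\overline{S(1)B}$, and the global attractor $\calA$.

\subsection{Trace estimate}
\label{subsec:trace}

Let $X\subset H$ be any nonempty compact positively invariant set, and let
$\kappa>0$. We verify Assumption~\ref{ass:tr} with $V=V_2$. Given
$u_0\in X$, we put $u(t):=S(t)u_0$ and
\[
  \ell_t(w):=\kappa\|w\|^2-\nu\|\nabla w\|^2-b(w,u(t),w).
\]
Let $v_1,v_2$ be solutions starting in $X$ within distance $r$ of $u_0$.
By \eqref{fldiff}, their difference satisfies \eqref{oneside} with
$\rho:=|b(w,v_1-u,w)|$. We use \eqref{tri}, H\"older's inequality, and
\eqref{fllip} for both $w$ and $v_1-u$, to get
\[
  \int_0^T\rho\le c\,\|\nabla(v_1-u)\|_{L^q((0,T)\times\Omega)}
  \Big(\sup_{[0,T]}\|w\|^2\Big)^{1/q}\Big(\int_0^T\|\nabla w\|^2\Big)^{1/q'}
  \le c_T\,r^{2+2/p}.
\]
The integrability of $\ell_t(w)$ follows from \eqref{tri} in the same way.
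This proves (ii).

For (i) we use the Lieb--Thirring inequality (see \cite[Appendix]{Te}). If
$e_1,\dots,e_k\in H^1_0(\Omega;\RR^d)$ are orthonormal in $L^2$ and
$\varrho:=\sum_j|e_j|^2$, then
\[
  \io\varrho^{q'}\le c_{LT}\sum_j\|\nabla e_j\|^2,
\]
with $c_{LT}$ depending only on $d$. Since
$|b(e_j,u,e_j)|\le\io|Du|\,|e_j|^2$, Young's inequality gives
\[
  \sum_j\ell_t(e_j)
  \le\io\Big((\kappa+|Du|)\varrho-\frac\nu{c_{LT}}\varrho^{q'}\Big)
  \le c_0\,\nu^{-d/2}\big(\kappa^q|\Omega|+\|Du(t)\|_q^q\big)=:\eta(t),
\]
where $c_0$ is an absolute constant. Hence (i) holds with
\[
  h=c_0\,\nu^{-d/2}|\Omega|\big(\kappa^q+\sigma(X)^q\big).
\]
We apply Theorem~\ref{teo:abs} with $X=\calA$ and let
$\kappa\searrow\sigma(\calA)$. As $q-1=d/2$, this proves \eqref{kolm}. In
case (a), \eqref{flen} and the Faber--Krahn inequality give
\[
  |\Omega|\,\sigma(\calA)^2\le\nu^{-2}\|f\|_{V_2'}^2
  \le c_1\nu^{-2}|\Omega|\,\|f\|^2,
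\]
with an absolute constant $c_1$, and \eqref{grashof} follows.
Theorem~\ref{teo:fl} is proved.


\section{Exponential attractors}
\label{sec:exp}

An {\sl exponential attractor}\/ is a compact, positively invariant set of
finite fractal dimension which attracts bounded sets uniformly at an
exponential rate. Once the nets \eqref{nets} are available, the
construction of \cite{EMZ} applies. We include the short argument.

\begin{teor}\label{teo:exp}
Let Assumptions~\ref{ass:sg} and~\ref{ass:tr} hold. Suppose also that, for
every $T>0$,
\begin{equation}\label{holder}
  \|S(t)u-S(s)v\|_H\le c_T\big(|t-s|^{1/2}+\|u-v\|_H\big)
  \quad\forall\,u,v\in X,\ s,t\in[0,T].
\end{equation}
Then, for every $\epsi>0$, there is an exponential attractor
$\calM\subset X$ with $\dimf\calM\le h/\kappa+2+\epsi$.
\end{teor}

\begin{proof}
By \eqref{ratio}, we can fix $T$ with $\theta_T<1$ and
$d_T\le h/\kappa+\epsi$. Let $\calM_0$ be the closure of
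$\bigcup_{j,k\ge0}S(jT)E_k$, with $E_k$ as in \eqref{nets}. Then $\calM_0$
is compact and $S(T)\calM_0\subset\calM_0$. For each $i\ge1$, the sets
$S(jT)E_k$ with $j+k\ge i$ lie in $S(iT)X$, while the other ones contain
at most $i^2n_0K_T^i$ points altogether. Therefore
\[
  n(\calM_0,\theta_T^ir_T)\le(1+i^2)\,n_0K_T^i,
\]
and $\dimf\calM_0\le d_T$. The set
$\calM:=\bigcup_{t\in[0,T]}S(t)\calM_0$ is compact and positively
invariant, and $\dimf\calM\le d_T+2$ by \eqref{holder}. Finally,
\eqref{nets} and \eqref{holder} give
$\dist(S(kT+t)v,\calM)\le c_T\theta_T^kr_T$ for all $v\in X$ and
$t\in[0,T]$.
\end{proof}

\begin{coro}
The semigroups of Theorems~\ref{teo:CH} and~\ref{teo:fl} possess
exponential attractors.
\end{coro}

\begin{proof}
For the Cahn--Hilliard equation we take the compact absorbing set
$X=S(1)\calX$. Then \eqref{holder} follows from \eqref{CHreg} and
\eqref{CHlip}.

For the fluid we take $X=\overline{S(1)B}$, on which
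Assumption~\ref{ass:tr} holds by Subsection~\ref{subsec:trace}. Let
$u(0)\in B$, $\delta\in(0,1]$ and $w(s):=u(s+\delta)-u(s)$. By
\eqref{flut},
\[
  \int_0^1\|w\|^2\le\|w\|_{L^{p'}(0,1;V_p')}\|w\|_{L^p(0,1;V_p)}
  \le c\,\delta .
\]
So $\|w(s)\|^2\le c\,\delta$ for some $s\in(0,1)$, and \eqref{fllip} gives
$\|w(t)\|^2\le c_T\delta$ for $t\in[1,T+1]$. Together with \eqref{fllip},
this proves \eqref{holder} on $S(1)B$, hence on its closure.
\end{proof}

\begin{osse}
The method needs a single Hilbert norm in which \eqref{oneside} holds with
a form of finite positive trace. Some such coercivity is necessary, since
degenerate diffusion equations can have infinite-dimensional attractors
\cite{EZ}. Our results do not cover \eqref{CH} with a mobility depending
on $u$. Nor do they cover \eqref{fluid} with $d=3$ and $\nu_1=0$, which
contains the Navier--Stokes equations.
\end{osse}


\end{document}
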